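\documentclass{amsart}

\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Continuous solutions via the maximum principle]{Continuous solutions to the complex Monge-Amp\`ere equation on Hermitian manifolds via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Ko\l odziej-Nguyen theorem on continuous solutions of the complex
Monge-Amp\`ere equation with $L^p$ density, $p>1$, on a compact Hermitian manifold.
The estimates come from the classical maximum principle and a smooth subsolution,
which is obtained by averaging on a flat torus.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, and $\omega$ is a Hermitian
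metric on it. We write $dd^c=\frac{i}{\pi}\partial\bar\partial$ and $\omega_u=\omega+dd^cu$.
Our subject is the equation
\begin{equation}\label{ma}
	\omega_u^n=c\,f\,\omega^n,\qquad \omega_u\geq 0,
\end{equation}
in which both the function $u$ and the constant $c$ are unknown. We give a new proof of the main
theorem of Ko\l odziej and Nguyen \cite{KN}.

\begin{theorem}\label{main}
If $p>1$ and $f\in L^p(X,\omega^n)$ is nonnegative with $\int_Xf\omega^n>0$, then \eqref{ma} holds
in the weak sense for some $c>0$ and some $u\in C(X)$.
\end{theorem}

Everything rests on the following statement about smooth functions.

\begin{theorem}[smooth subsolutions]\label{sub}
For $1<r<\infty$ there is $m=m(X,\omega,r)>0$ with the following property. Given a continuous
$g\geq0$ on $X$, $g\not\equiv0$, one can find $v\in C^\infty(X)$ such that
\[
	0\leq v\leq1,\qquad \omega_v\geq0,\qquad \omega_v^n\geq m\,\frac{g}{\|g\|_r}\,\omega^n .
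\]
\end{theorem}

One application of the maximum principle then gives a single inequality, Proposition~\ref{est}.
It yields the uniform bound, the lower bound for $c$, and the uniform convergence of approximate solutions.

For smooth positive $f$, equation \eqref{ma} was solved by Tosatti and Weinkove \cite{TW}, after work of
Cherrier \cite{Ch}. Dinew and Ko\l odziej \cite{DK} extended Ko\l odziej's uniform estimate for $L^p$
densities \cite{K} to Hermitian metrics. The proof of Theorem~\ref{main} in \cite{KN} combines these
results with a modified comparison principle and an iteration on the capacities of sublevel sets.
Other proofs of the uniform estimate use the Alexandrov-Bakelman-Pucci principle and its complex
analogue (B\l ocki \cite{Bl}), or auxiliary Dirichlet problems and De Giorgi iteration (Guo and Phong \cite{GP}).

The shortest earlier route known to us, and the closest to ours, is that of Guedj and Lu
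\cite[Section~2]{GL1}. Theorem~\ref{sub} with a merely bounded $v$ is theirs, as is the idea of basing
the estimates on it. Fang \cite{F} and Dang \cite[Section~3.1]{D} derive stability from such
subsolutions, and Proposition~\ref{est} is a variant of their argument for smooth functions.
On that route the subsolution is taken from Ko\l odziej's theorem \cite{K} in a ball, which already
contains the $L^p$ estimate, and it is compared with the solution through a domination principle for
bounded potentials. The recent work \cite{DZZ} has the same structure and proves the local estimate by
means of Cegrell's theory and envelopes. In the K\"ahler case, Guedj and Lu \cite{GL2} use the classical
maximum principle to reduce Ko\l odziej's estimate to Yau's, which comes from Moser iteration.

What we add is a direct proof of Theorem~\ref{sub}. If $\psi\le 0$ is plurisubharmonic and
$(dd^c\psi)^n\geq e^{-\lambda\psi}g\,dV$, then the \emph{bounded} function $e^{\lambda\psi/n}$ has
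Monge-Amp\`ere measure at least $(\lambda/n)^ng\,dV$. So there is no need to bound $\psi$ from below.
We produce such a $\psi$ on a torus as the mean of solutions of a sequence of equations whose
right-hand sides telescope. As a result, the proof of Theorem~\ref{main} uses no capacities, envelopes
or weak comparison principles, no Moser or De Giorgi iteration, and none of the uniform estimates
mentioned above, including those of Yau and Tosatti-Weinkove. It quotes only the three classical results of
Section~\ref{prelim}, all older than \cite{K}.

Several devices are borrowed. The sequence of equations has the form of Rubinstein's Ricci iteration
\cite{R}, and its mean is taken as in the Markov-Kakutani fixed point theorem. Convolution of subsolutions
is standard, see \cite{GLZ}. A cut-off exponential of an auxiliary potential appears in the work of Chen and Cheng
\cite{CC}. Passing from Cherrier's equation to \eqref{ma} by letting the exponent tend to zero is also a known
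procedure, see \cite{N}. We have not found the averaging argument of Lemma~\ref{torus} in the literature.

{\em Section~\ref{prelim}} lists the results we quote, and {\em Section~\ref{subsol}} contains the construction of
subsolutions. The a priori estimates and Theorem~\ref{main} are proved in {\em Section~\ref{exist}}.

\section{Classical facts on $\omega$-psh functions}\label{prelim}

A function $u\not\equiv-\infty$ is $\omega$-psh, written $u\in PSH(\omega)$, if locally it is the sum of
a smooth and a plurisubharmonic function and $\omega_u\geq0$ as a current. Let $PSH_0(\omega)$ be the
set of such functions with $\sup_Xu=0$. By $\|\cdot\|_s$ we mean the $L^s$ norm for the volume form of the
manifold at hand.

For compactness in the next statement see \cite[Chapter~8]{GZ} or \cite[Section~1]{GL1}.
The integral bound goes back to Skoda, H\"ormander and Tian, see \cite[Theorem~8.11]{GZ}.
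We need it only on a flat torus.

\begin{prop}\label{compact}
The set $PSH_0(\omega)$ is compact in $L^s$ for every $1\leq s<\infty$. If $\omega$ is K\"ahler, there are
$\alpha,A>0$ such that $\int_Xe^{-\alpha u}\omega^n\leq A$ for all $u\in PSH_0(\omega)$.
\end{prop}

For continuous $u\in PSH(\omega)$ the measure $\omega_u^n$ is defined locally. One takes a smooth $\eta$ with
$dd^c\eta\geq\omega$ and expands $[dd^c(\eta+u)+(\omega-dd^c\eta)]^n$, the powers of $dd^c(\eta+u)$ being those of
Bedford and Taylor \cite{BT}. Their convergence theorem, applied to each term, gives the following.

\begin{prop}\label{conv}
If continuous $\omega$-psh functions $u_j$ converge uniformly to $u$, then $u\in PSH(\omega)$ and
$\omega_{u_j}^n\to\omega_u^n$ weakly.
\end{prop}

The last result is due to Aubin and Yau for K\"ahler metrics and to Cherrier \cite{Ch} in general;
see also \cite[Theorem~3.3]{SW}.

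\begin{theorem}\label{cherrier}
For every $\lambda>0$ and every smooth $G>0$ on $X$ there are $c>0$ and a smooth $u\in PSH_0(\omega)$ with
$\omega_u>0$ and
\[
	\omega_u^n=c\,e^{\lambda u}\,G\,\omega^n .
\]
\end{theorem}

It is usually stated with $c=1$ and no condition on $\sup_Xu$; subtracting the maximum gives the form above.
This is the easy case of the smooth theory, since for $c=1$ the zero order estimate
$|u|\leq\lambda^{-1}\sup_X|\log G|$ is read off at the extrema of $u$. We use only the existence of the solution.

\section{Smooth subsolutions}\label{subsol}

Let $\T=\mathbb C^n/(\mathbb Z+i\mathbb Z)^n$, and let $\beta$ be the standard flat K\"ahler form on $\T$, scaled so that
$\int_\T\beta^n=1$.

\begin{lemma}\label{torus}
Fix $1<r<\infty$. There are $\lambda,a>0$, depending only on $n$ and $r$, such that for every smooth $g>0$ on $\T$
one can find a smooth $\psi\leq0$ with $\beta_\psi>0$ and
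\[
	\beta_\psi^n\geq a\,e^{-\lambda\psi}\,\frac{g}{\|g\|_r}\,\beta^n .
\]
\end{lemma}

\begin{proof}
We may assume $\|g\|_r=1$. Let $\alpha,A$ be the constants of Proposition~\ref{compact} for $(\T,\beta)$, let
$1/r+1/q=1$, and put $\lambda=\alpha/(2q)$. Starting from $\psi_0=0$, Theorem~\ref{cherrier} gives successively
smooth $\psi_k\in PSH_0(\beta)$ and $c_k>0$ with
\[
	\beta_{\psi_k}^n=c_k\,e^{\lambda\psi_k-2\lambda\psi_{k-1}}\,g\,\beta^n,\qquad k\geq1 .
\]
We integrate this equation. As $\beta$ is closed and $\psi_k\leq0$, H\"older's inequality gives
\[
	1\leq c_k\int_\T e^{-2\lambda\psi_{k-1}}g\,\beta^n\leq c_kA^{1/q}.
\]
Therefore
\begin{equation}\label{step}
	\log\frac{\beta_{\psi_k}^n}{\beta^n}\geq\log(A^{-1/q}g)-\lambda\psi_k+2\lambda(\psi_k-\psi_{k-1}).
\end{equation}

Since $\log g$ is uniformly continuous, there is a smooth probability density $\rho$ on $\T$, supported near $0$,
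with $\rho*\log g\geq\log g-1$. For $N\geq1$ set
\[
	\psi=\frac1N\sum_{k=1}^N\rho*\psi_k\leq0 .
\]
The form $\beta$ is translation invariant, so $\beta_\psi$ is an average of translates of the forms $\beta_{\psi_k}$.
In particular $\beta_\psi>0$. The function $\log\det$ is concave on positive Hermitian matrices, so we may average
\eqref{step} by Jensen's inequality. The last term telescopes, and we obtain
\[
	\log\frac{\beta_\psi^n}{\beta^n}\geq\log(A^{-1/q}g)-1-\lambda\psi+\frac{2\lambda}{N}\,\rho*\psi_N .
\]
Now $|\rho*\psi_N|\leq\|\psi_N\|_1\sup\rho\leq(A/\alpha)\sup\rho$, a bound independent of $N$.
Hence the last term is at least $-1$ when $N$ is large. The choices of $\rho$ and $N$ depend on $g$, but the resulting
constant $a=e^{-2}A^{-1/q}$ does not.
\end{proof}

Exponentiating $\psi$ makes it bounded, and also allows us to cut it off and move it to $X$.

\begin{proof}[Proof of Theorem~\ref{sub}]
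Take $\lambda,a$ from Lemma~\ref{torus} and put $\delta=\lambda/n$. Choose coordinate balls $U_1,\dots,U_J$ in $X$ of radius
$1/2$, each relatively compact in its chart, and functions $\chi_i\in C_c^\infty(U_i)$, $0\leq\chi_i\leq1$, such that
the sets $\{\chi_i=1\}$ cover $X$. We regard each $U_i$ also as an open subset of $\T$. Fix $K\geq1$ such that on each $U_i$
\[
	K^{-1}\omega^n\leq\beta^n\leq K\omega^n,\qquad
	\theta_i:=\delta\chi_i^2\beta-2\chi_i\,dd^c\chi_i+2\,d\chi_i\wedge d^c\chi_i\leq K\omega .
\]
These choices do not involve $g$.

We may assume $\|g\|_r=1$. The function $\chi_ig$, extended by zero, is continuous on $\T$. Pick a smooth $g_i$ on $\T$ with
$\chi_ig<g_i<\chi_ig+1$, so that $\|g_i\|_r\leq2K$. Let $\psi_i$ be the function that Lemma~\ref{torus} provides for $g_i$, and
define
\[
	v_i=\chi_i^2\,e^{\delta\psi_i}\in C_c^\infty(U_i)\subset C^\infty(X),\qquad 0\leq v_i\leq1 .
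\]
Where $\chi_i>0$ we have
\[
	dd^cv_i\geq v_i\,dd^c\log v_i=\delta v_i\,\beta_{\psi_i}-e^{\delta\psi_i}\theta_i
	\geq\delta v_i\,\beta_{\psi_i}-K\omega .
\]
At the other points $v_i$ attains its minimum $0$, so $dd^cv_i\geq0$. Thus
$dd^cv_i\geq\delta v_i\beta_{\psi_i}-K\omega$ on all of $X$. The function $v=(JK)^{-1}\sum_iv_i$ then satisfies $0\leq v\leq1$ and
\[
	\omega_v\geq\frac{\delta}{JK}\sum_{i=1}^Jv_i\,\beta_{\psi_i}\geq0 .
\]
At any given point $\chi_i=1$ for some $i$, and there
\[
	\omega_v^n\geq\Big(\frac{\delta}{JK}\Big)^ne^{\lambda\psi_i}\beta_{\psi_i}^n
	\geq\Big(\frac{\delta}{JK}\Big)^n\frac{a}{2K^2}\,g\,\omega^n .\qedhere
\]
\end{proof}

\section{Continuous solutions for $L^p$ densities}\label{exist}

We may assume $p<\infty$. Put $r=2p/(p+1)>1$ and $s=2p/(p-1)$, so that $1/r=1/p+1/s$.
Let $m$ be the constant of Theorem~\ref{sub} for this $r$.

\subsection{A priori estimates}
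We write $\osc w=\max_Xw-\min_Xw$.

\begin{prop}\label{est}
Let $u,w\in PSH(\omega)$ be smooth, and let $\omega_u^n=F\omega^n$ with $F>0$. Then for $0<\varepsilon\leq1$
\begin{equation}\label{key}
	\max_X(w-u)\leq\varepsilon\,(1+\osc w)+\frac{\|F\|_p\,\|w-u\|_s}{m\,\varepsilon^n}.
\end{equation}
\end{prop}

\begin{proof}
There is nothing to prove if $w\equiv u$. Otherwise apply Theorem~\ref{sub} to $g=F\,|w-u|$, and let $x$ be a maximum point of
\[
	(1-\varepsilon)w+\varepsilon v-u=(w-u)+\varepsilon(v-w).
\]
At $x$ we have $\omega_u\geq(1-\varepsilon)\omega_w+\varepsilon\omega_v\geq\varepsilon\omega_v\geq0$, and hence
\[
	F(x)\geq\frac{m\,\varepsilon^n}{\|g\|_r}\,F(x)\,|w-u|(x).
\]
Cancelling $F(x)$ and using H\"older's inequality, we get
\[
	(w-u)(x)\leq\frac{\|g\|_r}{m\,\varepsilon^n}\leq\frac{\|F\|_p\,\|w-u\|_s}{m\,\varepsilon^n}.
\]
By the choice of $x$, $\max_X(w-u)\leq(w-u)(x)+\varepsilon\osc(v-w)$. As $\osc v\leq1$, this proves \eqref{key}.
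\end{proof}

\begin{corollary}\label{bounds}
There is $C=C(X,\omega,p)>0$ such that, if $u\in PSH_0(\omega)$ is smooth and $\omega_u^n=F\omega^n$ with $F>0$, then
\[
	\|u\|_\infty\leq1+C\|F\|_p,\qquad \|F\|_p\geq C^{-1},\qquad \int_XF^{1/n}\omega^n\leq C .
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{compact}, $\|u\|_s$ and $\|u\|_1$ are uniformly bounded. Take $\varepsilon=1$ in \eqref{key} and let $w$ be a constant $t$:
\[
	t-\min_Xu\leq1+m^{-1}\|F\|_p\,\|t-u\|_s .
\]
The case $t=0$ is the first bound. Dividing by $t$ and letting $t\to+\infty$ gives the second.
The third is obtained as in \cite{KN}, from the inequality of arithmetic and geometric means and Stokes' theorem:
\[
	\int_XF^{1/n}\omega^n\leq\int_X\omega_u\wedge\omega^{n-1}
	=\int_X\omega^n+\int_Xu\,dd^c(\omega^{n-1})\leq C .\qedhere
\]
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
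Let $f_j>0$ be smooth functions tending to $f$ in $L^p$. Theorem~\ref{cherrier} with $\lambda=1/j$ gives smooth
$u_j\in PSH_0(\omega)$ and $c_j>0$ with
\[
	\omega_{u_j}^n=F_j\,\omega^n,\qquad F_j=c_j\,e^{u_j/j}f_j .
\]
By Proposition~\ref{compact} we can restrict $j$ to a subsequence along which $u_j$ converges in $L^s$ and almost everywhere,
and $f_j\to f$ almost everywhere. Then $e^{u_j/j}f_j\to f$ almost everywhere, and Fatou's lemma gives
\[
	\liminf_j\int_X\big(e^{u_j/j}f_j\big)^{1/n}\omega^n\geq\int_Xf^{1/n}\omega^n>0 .
\]
So the $c_j$ are bounded above, by the third bound in Corollary~\ref{bounds}. After a further extraction, $c_j\to c\geq0$.
Since $F_j\leq c_jf_j$, the first bound in that corollary shows that there is $M$ with
\[
	\|F_j\|_p\leq M,\qquad \osc u_j=\|u_j\|_\infty\leq M\qquad\text{for all }j .
\]

Apply \eqref{key} to the pair $u_j,u_k$ in both orders. For every $0<\varepsilon\leq1$,
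\[
	\|u_j-u_k\|_\infty\leq\varepsilon(1+M)+\frac{M}{m\,\varepsilon^n}\,\|u_j-u_k\|_s .
\]
Letting first $j,k\to\infty$ and then $\varepsilon\to0$, we see that $u_j$ converges uniformly to a continuous function $u$.
Moreover $e^{u_j/j}\to1$ uniformly, so $F_j\to cf$ in $L^p$. The second bound in Corollary~\ref{bounds} now gives
$c\,\|f\|_p\geq C^{-1}$, whence $c>0$. Finally, $u\in PSH(\omega)$ and $\omega_u^n=cf\omega^n$ by Proposition~\ref{conv}.
\end{proof}

\begin{thebibliography}{DZZ}

\bibitem[BT]{BT} E. Bedford and B. A. Taylor, {\em The Dirichlet problem for a complex Monge-Amp\`ere equation},
Invent. Math. {\bf 37} (1976), 1--44.

\bibitem[Bl]{Bl} Z. B\l ocki, {\em On the uniform estimate in the Calabi-Yau theorem, II},
Sci. China Math. {\bf 54} (2011), 1375--1377.

\bibitem[CC]{CC} X. X. Chen and J. Cheng, {\em On the constant scalar curvature K\"ahler metrics (I): a priori estimates},
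J. Amer. Math. Soc. {\bf 34} (2021), 909--936.

\bibitem[Ch]{Ch} P. Cherrier, {\em \'Equations de Monge-Amp\`ere sur les vari\'et\'es hermitiennes compactes},
Bull. Sci. Math. (2) {\bf 111} (1987), 343--385.

\bibitem[D]{D} Q.-T. Dang, {\em Regularity of solutions to Monge-Amp\`ere equations on compact Hermitian manifolds},
arXiv:2603.25520.

\bibitem[DZZ]{DZZ} Q.-T. Dang, L. Zhang and B. Zhou, {\em Uniform estimates for complex Monge-Amp\`ere equations II:
Hermitian manifolds}, arXiv:2610.39259.

\bibitem[DK]{DK} S. Dinew and S. Ko\l odziej, {\em Pluripotential estimates on compact Hermitian manifolds},
Advances in geometric analysis, Adv. Lect. Math. {\bf 21}, International Press, 2012, 69--86.

\bibitem[F]{F} Y. Fang, {\em Continuity of solutions to complex Hessian equations on compact Hermitian manifolds},
arXiv:2510.14690.

\bibitem[GL1]{GL1} V. Guedj and C. H. Lu, {\em Quasi-plurisubharmonic envelopes 3: Solving Monge-Amp\`ere equations on
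hermitian manifolds}, J. Reine Angew. Math. {\bf 800} (2023), 259--298; arXiv:2107.01938.

\bibitem[GL2]{GL2} V. Guedj and C. H. Lu, {\em Uniform estimates: from Yau to Ko\l odziej}, arXiv:2502.02313.

\bibitem[GLZ]{GLZ} V. Guedj, C. H. Lu and A. Zeriahi, {\em Weak subsolutions to complex Monge-Amp\`ere equations},
arXiv:1703.06728.

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, {\em Degenerate complex Monge-Amp\`ere equations},
EMS Tracts in Mathematics {\bf 26}, European Mathematical Society, 2017.

\bibitem[GP]{GP} B. Guo and D. H. Phong, {\em On $L^\infty$ estimates for fully nonlinear partial differential equations},
Ann. of Math. (2) {\bf 200} (2024), 365--398; arXiv:2204.12549.

\bibitem[K]{K} S. Ko\l odziej, {\em The complex Monge-Amp\`ere equation}, Acta Math. {\bf 180} (1998), 69--117.

\bibitem[KN]{KN} S. Ko\l odziej and N. C. Nguyen, {\em Weak solutions to the complex Monge-Amp\`ere equation on Hermitian
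manifolds}, Contemp. Math. {\bf 644} (2015), 141--158; arXiv:1312.5491.

\bibitem[N]{N} N. C. Nguyen, {\em The complex Monge-Amp\`ere type equation on compact Hermitian manifolds and applications},
Adv. Math. {\bf 286} (2016), 240--285.

\bibitem[R]{R} Y. A. Rubinstein, {\em Some discretizations of geometric evolution equations and the Ricci iteration on the
space of K\"ahler metrics}, Adv. Math. {\bf 218} (2008), 1526--1565.

\bibitem[SW]{SW} M. Sherman and B. Weinkove, {\em The continuity equation, Hermitian metrics and elliptic bundles},
arXiv:1809.08710.

\bibitem[TW]{TW} V. Tosatti and B. Weinkove, {\em The complex Monge-Amp\`ere equation on compact Hermitian manifolds},
J. Amer. Math. Soc. {\bf 23} (2010), 1187--1195.

\end{thebibliography}

\end{document}
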